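# Sensitivity and multifractality at the edge of chaos: proof and limits of the Lyra–Tsallis relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the edge of chaos nearby orbits separate as $t^{1/(1-q)}$. Lyra and Tsallis proposed that $1/(1-q)=1/\alpha_{\min}-1/\alpha_{\max}$, where $\alpha_{\min}$ and $\alpha_{\max}$ bound the singularity spectrum of the attractor. We prove this relation for the most sensitive initial conditions of unimodal and critical circle maps with arbitrary combinatorics. For the critical orbit, on which $q$ is customarily measured, we prove it at the period-doubling threshold for every real critical order $z>1$, without assuming universality, and at the golden mean for odd $z$. In these two cases every orbit of the attractor obeys $1/(1-q(x))=1/\alpha(x)-1/\alpha_{\max}$. In general, however, the critical-orbit relation is false. It fails for almost every winding number, and at infinitely many parameters of each logistic-like family.

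---

At the onset of chaos the Lyapunov exponent of a dissipative map vanishes. The separation of nearby orbits then fluctuates under an envelope that grows as a power of time [1]. The exponent is commonly written $1/(1-q)$, with $q$ the index of Tsallis' nonextensive entropy [2]. The attractor is a multifractal whose singularity strengths range from $\alpha_{\min}$ to $\alpha_{\max}$ [3]. Lyra and Tsallis [4] linked the two descriptions by

$$\frac1{1-q}=\frac1{\alpha_{\min}}-\frac1{\alpha_{\max}}.\tag{1}$$

They obtained Eq. (1) from a scaling argument, tested it numerically, and expected it to be general.

Further numerical support came from circle maps of various orders [5]. Robledo and collaborators used the period-doubling and golden-mean fixed points to derive the growth along special time subsequences of the critical orbit [6]. Grassberger stressed that other times and initial conditions behave differently [7].

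Two steps have nevertheless been missing. One is a bound valid at all times and all points. The other is the premise, inherited from Ref. [3], that the attractor is most concentrated at the critical value and most rarefied at the critical point. For the quadratic Feigenbaum function this premise can be read off from its known concavity [8]. We know of no proof for general $z$ or for circle maps, and of no counterexample.

The purpose of this work is to settle both points. We first prove a form of Eq. (1) that holds for all combinatorics, together with an exact criterion for the critical orbit. We then apply the criterion to logistic-like maps and to circle maps. In each class it holds at the classical transition and fails at others.

Let $f$ have a single critical point $c$, of order $z>1$, and write $c_j=f^j(c)$. The sensitivity is $\xi(x,t)=|Df^t(x)|$. The symbol $\lesssim$ denotes an inequality up to a constant factor depending only on $f$, and $\asymp$ denotes such an inequality in both directions. We treat two classes of maps. In each, the attractor $A$ is covered at level $n$ by boxes of equal invariant measure $\asymp1/B_n$.

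*Unimodal maps.* Here $f(x)=\phi(|x|^z)$, where $\phi$ is $C^3$, $\phi'<0$, and the Schwarzian derivative satisfies $S\phi\le0$. The map acts on a symmetric interval $J_0$ whose left end is a fixed point of slope at least 1. This class includes $1-a|x|^z$. We take $f$ infinitely renormalizable, with nested symmetric restrictive intervals $J_n$ of periods $B_n\to\infty$. The attractor is the closure of the critical orbit. Its boxes $\Delta_j$, $1\le j\le B_n$, are the convex hulls of $\{c_{j+iB_n}:i\ge0\}$. We write $\ell_n(x)$ for the length of the box containing $x$.

*Circle maps.* Here $f$ is an orientation-preserving circle homeomorphism and a $C^3$ local diffeomorphism away from $c$. Near $c$ it equals $f(c)+\psi|\psi|^{z-1}$, with $\psi$ a $C^3$ coordinate. Its winding number $\rho=[a_1,a_2,\dots]$ is irrational, with convergents $P_n/Q_n$. The attractor is the whole circle, and $d(x,y)$ denotes distance measured by the invariant measure. The box $I_n(x)$ is the arc from $x$ to $f^{Q_n}(x)$, and $\ell_n(x)$ is its length. Its measure is $\delta_n=|Q_n\rho-P_n|$, and we set $B_n=Q_{n+1}$.

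The envelope of the sensitivity is $\Xi_n(x)=\max_{0\le t\le B_n}\xi(x,t)$. The exponents at $x\in A$ are

$$\frac1{1-q(x)}=\lim_{n\to\infty}\frac{\ln\Xi_n(x)}{\ln B_n},\qquad \frac1{\alpha(x)}=\lim_{n\to\infty}\frac{-\ln\ell_n(x)}{\ln B_n}.\tag{2}$$

As in Ref. [4], $\alpha_{\min}$ and $\alpha_{\max}$ are defined in the same way from the extreme box lengths $\ell_n^{\min}$ and $\ell_n^{\max}$. The customary index is $q(c_1)$. Our estimates hold level by level, so they do not depend on the existence of these limits.

We use the following published bounds. For unimodal maps [9] there is $\tau>0$ such that, for $n\ge1$, $f^{B_n-1}$ maps a neighborhood of $f(J_n)$ diffeomorphically onto $(1+\tau)J_n$. Let $V_n\ni c_1$ be the corresponding preimage of $J_n$, with $V_0=J_0$. The Koebe principle gives:

- **(U1)** The map $f^{B_n-1}$ has bounded distortion on $V_n$. So does $f^{j-i}$ on $\Delta_i$, for $1\le i\le j\le B_n$.
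- **(U2)** Rescaled to $[-1,1]$ and oriented to have a maximum, $f^{B_n}|J_n$ is $F_n(x)=\Phi_n(|x|^z)$, with $|\Phi_n'|\asymp1$ and $|\Phi_n''|\lesssim1$.

For large $n$ these constants depend only on $z$. We also use two standard consequences of a negative Schwarzian derivative [9]. All interior periodic orbits of $f$ are repelling (Singer's theorem). On an interval free of critical points, the modulus of the derivative is smallest at an endpoint (the minimum principle).

For circle maps the Herman–Świątek bounds hold (Ref. [10]; Theorem 3.1 and Lemma 3.4 of Ref. [11]):

- **(C1)** $\ell_n(f^{Q_n}x)\asymp\ell_n(x)$. Hence an arc within $d$-distance $\lesssim\delta_n$ of $x$ has length $\lesssim\ell_n(x)$, and $\ell_n(y)\asymp\ell_n(x)$ if $d(x,y)\lesssim\delta_n$.
- **(C2)** $\ell_n(c)$ decays exponentially and $\ell_{n+1}(c)\asymp\ell_n(c)$. For large $n$ the latter constants depend only on $z$.
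- **(C3)** $f^{j-i}$ has bounded distortion on $I_n(c_i)$, for $1\le i\le j\le B_n$.
- **(C4)** If the first $t$ images of an arc overlap with bounded multiplicity, $f^t$ increases by at most a bounded factor the cross-ratio $|x_1-x_2||x_3-x_4|/(|x_1-x_3||x_2-x_4|)$ of four ordered points in it.

In both classes $\ell_n(c_1)\asymp\ell_n(c)^z$.

We begin by showing that

$$\xi(x,t)\lesssim\frac{\ell_n(f^tx)}{\ell_n(x)}\qquad(x\in A,\ 0\le t\le B_n).\tag{3}$$

For a unimodal map the orbit leaves the central box $\Delta_{B_n}$ at most once in this time. That step contributes $|f'|\lesssim\ell_n(c)^{z-1}\asymp\ell_n(c_1)/\ell_n(c)$, and (U1) controls the stretches before and after it. The estimate is two-sided if that step does not occur, or if it starts from the endpoint $e$ of the central box farthest from $c$.

For a circle map, apply (C4) to $x,x',f^{Q_n}x,f^{2Q_n}x$, with $x'\in I_n(x)$. The multiplicity is bounded because $B_n$ successive images of a box have disjoint interiors. As $x'\to x$, (C1) shows that the cross-ratio is $\asymp|x-x'|/\ell_n(x)$, and likewise for the four images. This gives Eq. (3).

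The bound is attained. Each unimodal box has an endpoint, which lies in $A$, whose orbit enters the central box at $e$. Starting from that endpoint of the shortest box, we reach the longest box in fewer than $B_n$ steps, with Eq. (3) two-sided. On the circle, any $B_n$ consecutive points of an orbit come within $d$-distance $\delta_n$ of every point. By (C1), some $f^t$ with $t<B_n$ therefore maps a shortest box onto one of length $\asymp\ell_n^{\max}$, and the mean value theorem applies.

Finally, (U1) and (C3) make Eq. (3) two-sided for $x=c_1$ and $t<B_n$. In that time the critical orbit also meets a box of length $\asymp\ell_n^{\max}$. Hence, *for every map of either class,*

$$\max_{x\in A}\Xi_n(x)\asymp\frac{\ell_n^{\max}}{\ell_n^{\min}},\qquad\qquad \Xi_n(c_1)\asymp\frac{\ell_n^{\max}}{\ell_n(c_1)}.\tag{4}$$

This is our first main result. *Equation (1) always holds for the largest sensitivity on the attractor. It holds for the critical orbit if and only if $\ell_n(c_1)=\ell_n^{\min}B_n^{o(1)}$.*

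Single orbits realize the largest sensitivity. Let $\beta$ be the upper limit of $\ln(\ell_n^{\max}/\ell_n^{\min})/\ln B_n$. For $\beta'<\beta$ and any $N$, consider the open set of $x\in A$ with $\Xi_n(x)>B_n^{\beta'}$ for some $n>N$. Every orbit of $A$ enters a given open subset within a bounded number $k$ of steps, and $\Xi_n(f^kx)\ge\Xi_n(x)/(1+\max|f'|)^k$. By Eq. (4) the set is therefore dense. By Baire's theorem, *a topologically generic orbit satisfies Eq. (1) in the sense of upper limits.*

Let us now apply the criterion to the period-doubling threshold, $B_n=2^n$. We shall prove that, *for every real $z>1$,*

$$\ell_n(c_1)\lesssim\ell_n(x)\lesssim\ell_n(c)\qquad(x\in A).\tag{5}$$

*If $f$ is concave, as $1-a|x|^z$ is, both constants equal 1.*

For the upper bound, let $j<2^n$ and write $2^n-j$ as an odd multiple of $2^k$. Then $\Delta_j\subset f^{2^k}(J_{k+1})$. This interval lies between the orientation-reversing fixed point of $f^{2^k}|J_k$ and an endpoint of $J_k$, on one side of $c$. At the fixed point $|Df^{2^k}|\ge1$. The same holds at both endpoints of $J_k$, since one of them is fixed and $f^{2^k}$ is even. The minimum principle gives $|\Delta_j|\le|\Delta_{j+2^k}|$. Repeating this step leads to the central box.

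For the lower bound we renormalize around the critical value, and show that this operation drives the map towards concavity. The map $G=f^{2^k}|V_k$ is unimodal, with maximum value $c_1$, and it fixes the left end $u$ of $V_k$. Let $\gamma$ be its turning point, $p$ its orientation-reversing fixed point, and $p^*$ the other preimage of $p$. Thus

$$u<p^*<\gamma<p<c_1,$$

and $p$ is the left end of $V_{k+1}$.

Let $g_L,g_R$ be the left and right inverse branches of $G$, defined on $[u,c_1]$, and put $w_{L,R}=\ln|g_{L,R}'|$. Inverse branches have positive Schwarzian derivative, so $w''=Sg+(w')^2/2>0$. Moreover, $G$ is concave exactly when $w_L',w_R'\ge0$. With $s^-=\max(-s,0)$, we measure the lack of concavity by

$$\nu_k=\int_u^{c_1}\sigma(y)\,dy,\qquad \sigma=(w_L')^-+(w_R')^-.\tag{6}$$

By convexity, $\sigma$ is bounded and nonincreasing.

At the next level the inverse branches are $g_R\circ g_R$ and $g_R\circ g_L$, defined on $[p,c_1]$. Therefore

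$$\tilde w_L'=w_R'-|g_R'|\,w_R'\circ g_R,\qquad \tilde w_R'=w_L'+g_L'\,w_R'\circ g_L.\tag{7}$$

We claim that $(\tilde w_L')^-\le(w_R')^-$ on $[p,c_1)$. There are two cases.

- If $w_R'(p)\ge0$, then $\tilde w_L'(p)=(1-|g_R'(p)|)\,w_R'(p)\ge0$, because $p$ is repelling. Convexity gives $\tilde w_L'\ge0$ throughout.
- If $w_R'(p)<0$, then $w_R'(g_R(y))<0$ for $y\ge p$, because $g_R(y)\le p$. Hence $\tilde w_L'\ge w_R'$.

In the second formula of Eq. (7), $g_L$ maps $[p,c_1]$ increasingly onto $[p^*,\gamma]$. Changing variables there, and using that $\sigma$ is nonincreasing, we obtain

$$\nu_{k+1}\le\int_p^{c_1}\sigma+\int_{p^*}^{\gamma}\sigma\le\int_{p^*}^{c_1}\sigma\le\frac{c_1-p^*}{c_1-u}\,\nu_k.\tag{8}$$

The last factor stays away from 1. Indeed, $|f'|\lesssim|f(J_k)|/|J_k|$ on $J_k$, and $f(J_k)\subset V_k$. So (U1) gives $|G'|\le K$, with $K$ independent of $k$. Since $G$ maps $[\gamma,p]$ onto $[p,c_1]$ and $[u,p^*]$ onto $[u,p]$,

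$$c_1-u\le(K+1)(p-u)\le K(K+1)(p^*-u).$$

Thus $\nu_k$ decays geometrically. For concave $f$ it vanishes identically.

For $y\le p$ we have $w_R(y)\le w_R(p)+\nu_k\le\nu_k$. Since $G\le p$ on $[p,c_1]$, it follows that

$$|Df^{2^k}|\ge e^{-\nu_k}\quad\text{on }[p,c_1].\tag{9}$$

Now let $1<j\le2^n$ and write $j-1$ as an odd multiple of $2^k$. Then $\Delta_{j-2^k}\subset[p,c_1]$, so $|\Delta_j|\ge e^{-\nu_k}|\Delta_{j-2^k}|$. Removing the binary digits of $j-1$ one at a time uses each $k$ at most once. Hence $|\Delta_j|\ge e^{-\sum_k\nu_k}|\Delta_1|$, which completes the proof of Eq. (5).

Every $x\in A$ reaches the central box with bounded distortion, so $\Xi_n(x)\gtrsim\ell_n(c)/\ell_n(x)$. Together with Eqs. (3) and (5), this yields our second main result. *For every point of the attractor,*

$$\Xi_n(x)\asymp\frac{\ell_n^{\max}}{\ell_n(x)},\qquad\text{hence}\qquad\frac1{1-q(x)}=\frac1{\alpha(x)}-\frac1{\alpha_{\max}}.\tag{10}$$

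Equation (1) is the case $x=c_1$. More generally, the initial conditions with a given index form a level set of $\alpha(x)$, so the whole singularity spectrum is a spectrum of entropic indices.

No convergence of renormalization was used. Whenever $\ell_n(c)^{-1/n}$ has a limit $\alpha_F$, we obtain $\alpha_{\max}=z\alpha_{\min}=\ln2/\ln\alpha_F$ and $1/(1-q(c_1))=(z-1)\ln\alpha_F/\ln2$, as asserted in Ref. [4].

The same families also contain counterexamples. Suppose that a map of either class satisfies $B_n\ge b^n$ and $\ell_n(c)\gtrsim\kappa^n$, with $\kappa<1$. Then $\ell_n(c_1)\gtrsim\kappa^{zn}$ and $\kappa^n\lesssim\ell_n^{\max}\lesssim1$. Also $\ell_n^{\min}\lesssim1/B_n$, since there are $B_n$ boxes with disjoint interiors. Equation (4) gives

$$\limsup_n\frac{\ln\Xi_n(c_1)}{\ln B_n}\le\frac{z\ln(1/\kappa)}{\ln b},\qquad \liminf_n\frac{\ln(\ell_n^{\max}/\ell_n^{\min})}{\ln B_n}\ge1-\frac{\ln(1/\kappa)}{\ln b}.\tag{11}$$

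The two sides of Eq. (1) thus differ once $b>\kappa^{-(z+1)}$. It remains to make $b$ large while keeping $\kappa$ fixed.

We use the "essentially period-tripling" combinatorics studied for $z=2$ in Ref. [12]. For $m\ge4$ let $W=(RLR)^mR$, where $R$ and $L$ mean right and left of $c$. This is an admissible superstable itinerary of period $b=3m+2$. The full family $1-a|x|^z$ realizes the infinite product $W*W*\cdots$ [13]. For that parameter $B_n=b^n$, and the critical itinerary of every $F=F_n$ begins with $W$. We take $n$ large, so that all constants in this construction depend only on $z$.

Put $h=F^3$ and $y_i=h^i(0)$. By (U2), $|h'(x)|\lesssim|x|^{z-1}$. If $y_1$ were small, $h$ would contract $[-2y_1,2y_1]$ into itself, and the critical orbit would tend to a cycle. Hence $y_1\gtrsim1$. The same argument applied to $F$ gives $\ell_n(c)\asymp|J_n|$.

For $i\le m-1$ the itinerary gives $F>0$ and $F^2<0$ on $[0,y_i]$, so $h$ increases there. By induction $0<y_1<\dots<y_m$. For $x\in[0,y_{m-2}]$, both $F(F(x))$ and $h(F^2(x))=F^2(h(x))$ are negative, whereas $F$ and $h$ are positive on $[-y_1,y_1]$. Therefore $|F(x)|,|F^2(x)|>y_1$.

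By (U2) it follows that $h'(x)\asymp x^{z-1}$ on $[0,y_{m-2}]$, so $y_2-y_1\gtrsim1$. It also follows that $\ln h'$ is uniformly Lipschitz on $[y_1,y_{m-2}]$. The intervals $[y_i,y_{i+1}]$ do not overlap, so $h^{m-3}$ has bounded distortion on $[y_1,y_2]$. Thus $Dh^{m-3}(y_1)\lesssim1$. The remaining ten iterates of $F$ have bounded derivative, and so $|DF^{b-1}(F(0))|\lesssim1$.

With $\lambda=|J_{n+1}|/|J_n|$, the chain rule gives

$$|\Phi_{n+1}'(0)|=\lambda^{z-1}\,|DF^{b-1}(F(0))|\,|\Phi_n'(0)|.$$

Hence $\lambda\ge\kappa(z)$, independently of $m$. *For every $z>1$ and all large $m$, the critical orbit of this logistic-like map violates Eq. (1).* As $m\to\infty$ its exponent tends to 0, while the predicted exponent is at least $1-o(1)$.

We turn to circle maps, starting with the golden mean, for which $Q_{n+1}=Q_n+Q_{n-1}$. We shall prove that *Eqs. (5) and (10) hold for every golden-mean map whose order $z$ is an odd integer.*

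Any two such maps of the same order are $C^1$ conjugate [14]. We may therefore take $f'(\theta)\propto\sin^{z-1}\pi\theta$, which for $z=3$ is the standard circle map. It is analytic, and $Sf<0$ because $\ln f'$ is strictly concave.

The renormalizations of two analytic critical commuting pairs, with the same odd order and the same winding number of bounded type, approach each other exponentially in $C^1$ [15]. Apply this to two consecutive renormalizations of $f$. It shows that the rescaled pairs $(f^{Q_n}|I_{n-1}(c),\,f^{Q_{n-1}}|I_n(c))$ converge exponentially. With (C2), $\ell_n(c)\alpha_F^{\,n}$ has a positive limit for some $\alpha_F>1$.

Consider the derivatives along the orbit leaving $c_1$ and along the orbit arriving at $c$:

$$D_n=Df^{Q_n-1}(c_1),\qquad E_n=Df^{Q_n-1}(c_{1-Q_n}).$$

By (C1)–(C3), $D_n\asymp\ell_n(c)^{1-z}$. The ratio $D_{n+1}/D_n=Df^{Q_{n-1}}(c_{Q_n})$ converges, being an endpoint derivative of the rescaled pair.

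Next, $E_n=Df^{Q_n}(c_{-Q_n})/f'(c_{-Q_n})$, and $c_{-Q_n}$ is the point of $I_{n-1}(c)$ that $f^{Q_n}$ sends to $c$. By (C2) and (C3), the limiting branch does not vanish at the origin, and its derivative vanishes only there. So the rescaled position of $c_{-Q_n}$ and the numerator of $E_n$ both have nonzero limits. We conclude that

$$D_{n+1}/D_n\to\alpha_F^{z-1}>1,\qquad E_{n+1}/E_n\to\alpha_F^{z-1}>1.\tag{12}$$

Define short arcs near $c$ and near $c_1$ by

$$U_k^+=[c_{Q_{k+1}},c_{Q_k}],\qquad X_k^+=[c_{Q_{k+2}},c_{Q_k}],$$
$$U_k^-=[c_{1-Q_{k+1}},c_{1-Q_k}],\qquad X_k^-=[c_{1-Q_{k+2}},c_{1-Q_k}].$$

Then $c\in U_k^+$, $c_1\in U_k^-$, and $U_k^\pm=X_k^\pm\cup U_{k+1}^\pm$. The map $T_k=f^{Q_{k+1}}$ sends $X_k^+$ onto $U_{k+2}^+$, and $U_{k+2}^-$ onto $X_k^-$.

The critical points of $T_k$ are $c_{-i}$, $0\le i<Q_{k+1}$. For $i>0$ we have $d(c_{-i},c)\ge\delta_k$, with equality only on the side opposite to $X_k^+$. For all these $i$ we have $d(c_{-i},c_1)\ge\delta_{k+1}$. So neither $X_k^+$ nor $U_{k+2}^-$ contains a critical point of $T_k$.

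By the chain rule, the endpoint derivatives of $T_k$ on $X_k^+$ are $D_{k+2}/D_k$ and $D_{k+3}/D_{k+2}$. On $U_{k+2}^-$ they are $E_{k+2}/E_k$ and $E_{k+3}/E_{k+2}$. Equation (12) and the minimum principle give, for some $k_0$,

$$DT_k\ge1\quad\text{on }X_k^+\text{ and on }U_{k+2}^-\qquad(k\ge k_0).\tag{13}$$

Any $x\in U_{k_0}^+$ is carried into $U_n^+$ by successive maps $T_k|X_k^+$, with indices $k<n$ that increase by at least 2. The total time is $t\le Q_n+Q_{n-2}+\cdots\le B_n$. Equations (3) and (13), with (C1), give $1\le\xi(x,t)\lesssim\ell_n(c)/\ell_n(x)$.

Running the same construction backwards, any $x\in U_{k_0}^-$ equals $f^t(y)$ with $y\in U_n^-$ and $t\le B_n$. In this case $1\le\xi(y,t)\lesssim\ell_n(x)/\ell_n(c_1)$.

An arbitrary point comes from $U_{k_0}^+$, and goes to $U_{k_0}^-$, in a bounded number of steps. Since $\ell_n(fx)\lesssim\ell_n(x)$, Eq. (5) follows on the whole circle.

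To obtain Eq. (10), recall that the arcs $I_n(c_i)$, $0\le i<Q_{n+1}$, and $I_{n+1}(c_i)$, $0\le i<Q_n$, cover the circle. By (C3), each reaches $U_n^+$ with bounded distortion in at most $B_n$ steps (none if $i=0$). Also $\ell_{n+1}\asymp\ell_n$ by (C1), since $\delta_n<2\delta_{n+1}$. Hence $\Xi_n(x)\gtrsim\ell_n(c)/\ell_n(x)$, and Eq. (10) follows as before. In particular

$$\alpha_{\max}=z\,\alpha_{\min}=\frac{\ln(1/\rho)}{\ln\alpha_F}.\tag{14}$$

This proves the formula behind the value $q=0.0507\ldots$ quoted in Ref. [4].

As a last application, we show that the golden mean is atypical. The $a_{k+1}$ consecutive boxes $I_k(f^{mQ_k}c_1)$, $0\le m<a_{k+1}$, have total measure less than $\delta_{k-1}$. By (C1) and (C2), their total length is $\lesssim\ell_{k-1}(c_1)\asymp\ell_k(c_1)$. One of them, say with $m=m_k$, therefore has length $\lesssim\ell_k(c_1)/a_{k+1}$. Equation (3) and (C1) give a constant $C_*=C_*(f)$ such that

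$$Df^{m_kQ_k}(x)\le C_*/a_{k+1}\qquad\text{whenever }d(x,c_1)\le3\delta_k.\tag{15}$$

If $a_{k+1}\le C_*$, we take $m_k=0$ instead.

Apply the maps $f^{m_kQ_k}$ to $I_n(c_1)$ in the order $k=n,n-1,\dots,1$. Before step $k$ the box has moved a $d$-distance at most

$$\sum_{j>k}a_{j+1}\delta_j=\sum_{j>k}(\delta_{j-1}-\delta_{j+1})=\delta_k+\delta_{k+1}.$$

It thus lies within $3\delta_k$ of $c_1$, where Eq. (15) applies. The final image is again a box of level $n$. Its length is at least $\ell_n^{\min}$, so Eq. (4) yields

$$\Xi_n(c_1)\lesssim\frac{\ell_n^{\max}}{\ell_n^{\min}}\;\prod_{k=1}^{n}\min\Big(1,\frac{C_*}{a_{k+1}}\Big).\tag{16}$$

For almost every $\rho$, the ergodic theorem for the Gauss map shows that the partial quotients exceeding any given integer have positive frequency. Moreover, $n^{-1}\ln Q_n$ has a finite limit by Lévy's theorem. The product in Eq. (16) is then $\lesssim B_n^{-\eta}$ for some $\eta>0$.

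This is our third main result. *For almost every winding number, and every critical circle map having it, the exponent of the critical orbit is strictly smaller than Eq. (1) predicts.*

Self-similar winding numbers fail too. For $\rho=[b,b,\dots]$ we have $B_n\ge b^n$, and (C2) gives $\ell_n(c)\gtrsim\kappa(z)^n$. By Eq. (11), *the critical-orbit relation is false for all $b$ above a threshold depending only on $z$.*

The decomposition of times into multiples of the $Q_k$ is borrowed from the theory of Sudler products $\prod_{j\le t}|2\sin\pi j\rho|$ [16], which are the rigid-rotation analogue of $\xi(c_1,t)$. For $\rho=[b,b,\dots]$ those products stay away from zero exactly when $b\le5$. We have not determined the corresponding threshold for critical maps.

In conclusion, the Lyra–Tsallis relation is a theorem about the most sensitive orbits of both classes of maps, whatever their combinatorics. At the period-doubling and golden-mean transitions it holds for the critical orbit, and extends to the law (10) for all orbits of the attractor. At other transitions the critical orbit can give a different index, and for circle maps this is the rule. Our golden-mean proof relies on convergence of renormalization, which is why it is stated for odd $z$. Any extension to higher dimensions needs further hypotheses: taking the product of the Feigenbaum map with an irrational rotation leaves $\Xi_n$ unchanged, but adds 1 to both $\alpha_{\min}$ and $\alpha_{\max}$.

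---

[1] P. Grassberger and M. Scheunert, J. Stat. Phys. **26**, 697 (1981); G. Anania and A. Politi, Europhys. Lett. **7**, 119 (1988); H. Hata, T. Horita and H. Mori, Prog. Theor. Phys. **82**, 897 (1989).

[2] C. Tsallis, A. R. Plastino and W.-M. Zheng, Chaos Solitons Fractals **8**, 885 (1997).

[3] T. C. Halsey, M. H. Jensen, L. P. Kadanoff, I. Procaccia and B. I. Shraiman, Phys. Rev. A **33**, 1141 (1986).

[4] M. L. Lyra and C. Tsallis, Phys. Rev. Lett. **80**, 53 (1998).

[5] U. Tirnakli, C. Tsallis and M. L. Lyra, Eur. Phys. J. B **11**, 309 (1999).

[6] F. Baldovin and A. Robledo, Phys. Rev. E **66**, 045104(R) (2002); E. Mayoral and A. Robledo, Phys. Rev. E **72**, 026209 (2005); H. Hernández-Saldaña and A. Robledo, Physica A **370**, 286 (2006).

[7] P. Grassberger, Phys. Rev. Lett. **95**, 140601 (2005).

[8] O. E. Lanford, Bull. Amer. Math. Soc. **6**, 427 (1982); H. Epstein, Commun. Math. Phys. **106**, 395 (1986).

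[9] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chaps. II, IV and VI, which present Sullivan's real bounds; M. Martens, Ergodic Theory Dynam. Systems **14**, 331 (1994).

[10] G. Świątek, Commun. Math. Phys. **119**, 109 (1988); see also the survey by E. de Faria and P. Guarino, arXiv:2103.01153.

[11] E. de Faria and W. de Melo, J. Eur. Math. Soc. **1**, 339 (1999); numbering as in arXiv:math/9711214.

[12] B. Hinkle, Ergodic Theory Dynam. Systems **20**, 173 (2000); M. Lyubich, Acta Math. **178**, 185 (1997).

[13] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980).

[14] P. Guarino and W. de Melo, J. Eur. Math. Soc. **19**, 1729 (2017).

[15] E. de Faria and W. de Melo, J. Amer. Math. Soc. **13**, 343 (2000), in the form stated in Sec. 2 of Ref. [14].

[16] D. S. Lubinsky, J. Number Theory **76**, 217 (1999); S. Grepstad, L. Kaltenböck and M. Neumüller, Proc. Amer. Math. Soc. **147**, 4863 (2019); C. Aistleitner, N. Technau and A. Zafeiropoulos, arXiv:2002.06602.
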